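# All scaling limits of the number of empty boxes in the Bernoulli sieve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L_n$ be the number of empty boxes within the occupancy range of the Bernoulli sieve with stick-breaking factor $W$. Iksanov proved that $L_n/a_n$ converges in law when two tails associated with $W$ vary regularly with indices in $(-1,0]$ and are suitably ordered. Assuming nothing about $W$, we find all limit laws of $L_n/a_n$ with $a_n\to\infty$, and give necessary and sufficient conditions for each. For the non-exponential limits in Iksanov's theorem, regular variation of both tails is necessary. Apart from exponential laws and constants, exactly one further family occurs. It includes the uniform law.

## 1. Introduction and results

Let $W_1,W_2,\dots$ be independent copies of a random variable $W\in(0,1)$. Given these, $n$ balls are thrown independently, each hitting box $k$ with probability $W_1\cdots W_{k-1}(1-W_k)$. Let $L_n$ be the number of empty boxes before the last occupied one. Put $\xi=-\log W$, $\eta=-\log(1-W)$ and
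$$f(x)=P(\xi>x),\quad g(x)=P(\eta>x),\quad m(t)=\int_0^tf,\quad \tilde m(t)=\int_0^tg,$$
$$r(t)=\tilde m(t)/m(t),\qquad \kappa(t)=tf(t)/m(t).$$
We write $RV_\rho$ for regular variation at infinity with index $\rho$, and $\Rightarrow$ for convergence in law.

### Known results

**Theorem A** (Iksanov [9]; see also [12]). *If $f\in RV_{-\alpha}$ and $g\in RV_{-\beta}$ with $0\le\beta<\alpha<1$, then*
$$\frac{f(\log n)}{g(\log n)}L_n\Rightarrow Z_{\alpha,\beta}=\int_0^1(1-s)^{-\beta}\,dX_\alpha^{\leftarrow}(s).$$
*Here $X_\alpha^\leftarrow$ is an inverse $\alpha$-stable subordinator, and*
$$EZ_{\alpha,\beta}^k=k!\prod_{i=1}^k\frac{\Gamma(1-\alpha+i(\alpha-\beta))}{\Gamma(1-\alpha)\Gamma(1+i(\alpha-\beta))}.\tag{1}$$

The theorem in [9] also gives an exponential limit when $0<\alpha=\beta<1$ and $g/f\to\infty$. Iksanov, Marynych and Vatutin [12] extended it to finite-dimensional distributions, with an extra monotonicity assumption when $\alpha=\beta$. A functional limit theorem for the associated shot noise is in [11]. The paper [10] gives geometric limits when $E\xi=\infty$ and $g/f$ has a finite positive limit, and limit theorems with centering when $E\xi<\infty$.

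These are all sufficient conditions. Necessary and sufficient conditions are known for the index of the last occupied box [7]. I know of no such result for $L_n$, and of no scaling limit for $L_n$ in the infinite-mean boundary case $\alpha=1$.

### New results

If $E\xi=\infty$, then $m$ is a homeomorphism of $[0,\infty)$, and we set $J=\tilde m\circ m^{-1}$. By $J\in RV_\infty$ we mean that $J(wv)/J(v)\to0$ for all $w\in(0,1)$. Let $V$ be uniform on $(0,1)$, and put
$$Q_1(w)=-\log w,\qquad Q_\rho(w)=\frac{\rho}{\rho-1}(1-w^{\rho-1})\ \ (1<\rho<\infty),\qquad Q_\infty=1.$$
In both theorems, the law of $W$ and the positive sequence $a_n\to\infty$ are arbitrary.

**Theorem 1.** *Let $Z$ satisfy $P(Z>0)>0$ and not be exponentially distributed. Then $L_n/a_n\Rightarrow Z$ if and only if, for some $C\in(0,\infty)$, one of the following holds.*

* **(A)** *$f\in RV_{-\alpha}$ and $g\in RV_{-\beta}$ with $0\le\beta<\alpha<1$; $Ca_n\sim g(\log n)/f(\log n)$; and $Z\overset d=CZ_{\alpha,\beta}$.*
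* **(B)** *$E\xi=\infty$, $m\in RV_0$ and $J\in RV_\rho$ with $1<\rho\le\infty$; $Ca_n\sim r(\log n)$; and $Z\overset d=CQ_\rho(V)$.*
* **(C)** *$E\xi<\infty=E\eta$; $Ca_n\sim r(\log n)$; and $Z=C$.*

*In each case all moments converge. Moreover, for $\beta<\alpha$, the law of $Z_{\alpha,\beta}$ is a limit for some $a_n\to\infty$ if and only if $f\in RV_{-\alpha}$ and $g\in RV_{-\beta}$.*

Let $(S_k)_{k\ge0}$ be the random walk from $0$ with steps $\xi_k=-\log W_k$, and let $U=\sum_{k\geq0}P(S_k\in\cdot)$ be its renewal measure.

**Theorem 2.** *Consider the convergence $L_n/a_n\Rightarrow\mathrm{Exp}(1)$.*

**(a)** *With $a(t)=a_{\lfloor e^t\rfloor}$, it holds if and only if, as $t\to\infty$,*
$$P\big(a(t-S_k)>2a(t)\text{ for some }k\text{ with }S_k\le t\big)\to0\tag{E1}$$
*and, for all $v\in(0,\infty)\setminus\{1\}$,*
$$G_t(v):=\frac1{a(t)}\int_{[0,t]}g(t-y)1_{\{a(t-y)\le va(t)\}}\,U(dy)\to1_{\{v>1\}}.\tag{E2}$$
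*Condition (E1) is automatic for nondecreasing $a_n$.*

**(b)** *If $m\in RV_0$, it holds if and only if $E\xi=\infty$, $J\in RV_1$ and $a_n\sim r(\log n)$.*

**(c)** *If $f\in RV_{-\alpha}$ with $0<\alpha<1$, it holds if and only if $g/f\in RV_0$ and $a_n\sim g(\log n)/f(\log n)$. These two conditions are also sufficient if $f\in RV_0$, or if $0<\liminf\kappa\le\limsup\kappa<1$.*

Thus, up to a scale factor, **the nonzero limits are exactly**
$$Z_{\alpha,\beta}\ (0\le\beta<\alpha<1),\qquad 1-V^\theta\ (\theta>0),\qquad 1,\qquad \mathrm{Exp}(1).$$

**Examples.** The tails $f$ and $g$ concern opposite ends of $(0,1)$, so they can be prescribed independently for large $x$.

1. If $f(x)=1/x$ and $g(x)=(\log x)^\theta/x$ with $\theta>0$, then $L_n/(\log\log n)^\theta\Rightarrow(1-V^\theta)/\theta$. For $\theta=1$ the limit is uniform on $(0,1)$.
2. If $f(x)=x^{-1/2}(10+\sin\log x)$ and $g(x)=f(x)\log x$, then $L_n/\log\log n\Rightarrow \mathrm{Exp}(1)$, although neither tail varies regularly. So the exponential law has to be treated separately.

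Sufficiency in (A) is Theorem A. Sufficiency in (C) is essentially in [10], and sufficiency in the first sentence of Theorem 2(c) is the case $\alpha=\beta$ above. The classification, the converses, case (B) and the rest of Theorem 2 are new. We treat one-dimensional limits without centering, as in Theorem A.

The model for such a converse is the Darling–Kac theorem [4]. Here, however, two unknown tails must be recovered from one limit law. We do this by deriving and solving a functional equation for subsequential scaling limits of the walk. The underlying view of $L_n$ as an approximately self-similar absorption time is in the spirit of [8]. Standard facts on regular variation are in [3].

## 2. Reduction to an additive functional

For a starting point $t\ge0$, put
$$X_k=t-S_k,\qquad \nu(t)=\min\{k:X_k<0\},\qquad B_t=X_{\nu(t)-1},\qquad \Lambda(t)=\sum_{k<\nu(t)}g(X_k).$$
Recall that $U([x,x+y])\le U([0,y])$ and $P(B_t\in dx)=f(x)U(t-dx)$.

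A *norming function* is a positive, measurable, locally bounded function $a$ on $[0,\infty)$ that tends to infinity. We set $a(x)=\Lambda(x)=0$ for $x<0$. The following reduction comes from [9, 12]; we give a short proof.

**Lemma 1.** *For a norming function $a$, $L_{\lfloor e^t\rfloor}/a(t)\Rightarrow Z$ if and only if $\Lambda(t)/a(t)\Rightarrow Z$.*

*Proof.* Let $n=\lfloor e^t\rfloor$ and $\eta_k=-\log(1-W_k)$. Compare
$$L_n=\sum_{k\ge0}\big(1_{\{\text{some box after }k\text{ is hit}\}}-1_{\{\text{box }k+1\text{ is hit}\}}\big),\qquad \Xi=\sum_{k\ge0}\big(1_{\{S_k\le t\}}-1_{\{S_k+\eta_{k+1}\le t\}}\big).$$
The indicator that a set of boxes of mass $e^{-y}$ is hit differs from $1_{\{y\le t\}}$ with probability at most $e^{-|t-y|}$. Indeed, this probability is at most $ne^{-y}$ if $y>t$, and at most $\exp(-e^{t-y}/2)\le e^{y-t}$ if $y\le t$. The masses in question are $e^{-S_k}$ and $e^{-S_k-\eta_{k+1}}$, and $\eta_{k+1}$ is independent of $S_k$. Hence
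$$E|L_n-\Xi|\le2\sup_x\int e^{-|x-y|}U(dy)<\infty.$$

The terms of $\Xi$ are indicators, and their conditional means are the terms of $\Lambda(t)$. So the difference of the partial sums is a martingale whose predictable variation is at most the partial sum of $\Lambda(t)$.

Suppose one of $\Xi/a(t)$ and $\Lambda(t)/a(t)$ is tight. Stop when the corresponding partial sum exceeds $Ka(t)$. The two stopped sums have equal means, so the stopped martingale has second moment at most $Ka(t)+1$. Letting $t\to\infty$ and then $K\to\infty$ gives $(\Xi-\Lambda(t))/a(t)\to0$ in probability. ∎

We therefore study the hypothesis
$$\Lambda(t)/a(t)\Rightarrow Z,\qquad P(Z>0)>0,\qquad a\text{ a norming function}.\tag{H}$$
Since $E\Lambda(t)\le U([0,1])\sum_{i\ge0}g(i)$, (H) forces $E\eta=\infty$. In particular, $g>0$ everywhere.

## 3. Consequences of the Markov property

For the chain started at $t$, let
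$$\tau_s=\min\Big\{k:\ k=\nu(t)\ \text{ or }\ \sum_{i\le k}g(X_i)>sa(t)\Big\},\qquad Y_s=X_{\tau_s}.$$
Then $\tau_s$ is a stopping time and $\{Y_s\ge0\}=\{\Lambda(t)>sa(t)\}$. Also
$$0\le\sum_{\tau_s\le k<\nu(t)}g(X_k)-(\Lambda(t)-sa(t))_+\le1.\tag{2}$$

**Lemma 2.** *Assume (H).*

1. *$P(Z>s+s')\le P(Z>s)P(Z>s')$ for all $s,s'\ge0$. Consequently $Z>0$ a.s. and $Z$ has finite moments of all orders.*
2. *For every $\varepsilon>0$, $P(\max_ka(X_k)>(1+\varepsilon)a(t))\to0$.*
3. *For $s>0$, $a(Y_s)/a(t)\Rightarrow R_s$, where $R_s\in[0,1]$ and $ER_s^k=E(Z-s)_+^k/EZ^k$ for $k\ge1$.*

*Proof.* (1) Choose $t_j\to\infty$ with $a(t_j)\sim\sup_{[0,t_j]}a$. For a continuity point $s'>0$ of the law of $Z$,
$$\limsup_j\sup_{x\le t_j}P(\Lambda(x)>s'a(t_j))\le P(Z>s').$$
Here we use (H) for large $x$, and $\Lambda(x)\le\nu(x)$ for bounded $x$. The strong Markov property at $\tau_s$ and (2) give the asserted inequality at continuity points. Right-continuity extends it to all $s,s'\ge0$. Taking $s=s'=0$ gives $P(Z>0)=1$, and iteration gives an exponential tail bound.

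(2), (3) Let $\tau\le\nu(t)$ be any stopping time, depending on $t$. Given $X_\tau=x$, the remainder $\sum_{\tau\le k<\nu(t)}g(X_k)$ has the law of $\Lambda(x)$. The remainder is at most $\Lambda(t)$. Since $Z>0$, it follows that $a(X_\tau)/a(t)$ is tight.

Suppose $a(X_\tau)/a(t)\Rightarrow R$ along a subsequence. For fixed $K$, the bounded-Lipschitz distance between the laws of $\Lambda(x)/a(t)$ and $a(x)Z/a(t)$ tends to zero uniformly over $\{x:a(x)\le Ka(t)\}$. (Again treat large and bounded $x$ separately.) So the remainder divided by $a(t)$ converges in law to $RZ$, with independent factors. Thus $ER^k\,EZ^k\le EZ^k$ for all $k$, and $R\le1$ a.s.

For (2), take $\tau$ to be the first time that $a(X_k)>(1+\varepsilon)a(t)$, or $\nu(t)$ if there is none. For (3), take $\tau=\tau_s$. By display (2), $RZ\overset d=(Z-s)_+$. This determines the moments of $R$, and hence its law. ∎

In particular, for $k\ge1$,
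$$\psi(k):=\lim_{s\downarrow0}\frac{1-ER_s^k}{s}=\frac{k\,EZ^{k-1}}{EZ^k}<\infty.\tag{3}$$
The variable $Z$ is exponential exactly when $\psi$ is constant. If $Z$ is $\mathrm{Exp}(1)$, then $R_s$ is Bernoulli with mean $e^{-s}$.

## 4. Rigidity when $m$ is not slowly varying

### 4.1 Tangents

Let $t_j\to\infty$ and $n_j=t_j/m(t_j)$, so that $n_j\to\infty$. The functions $M_j(u)=m(ut_j)/m(t_j)$ are concave and nondecreasing, with $M_j(1)=1$. Along a subsequence they converge on $(0,\infty)$ to
$$M(u)=d+\int_0^uh,$$
where $d\ge0$ and $h$ is nonincreasing and right-continuous. Moreover $n_jf(ut_j)\to h(u)$ at continuity points. We call $(d,h)$ a *tangent*. It is *compound Poisson* if $d=0$ and $h(0+)<\infty$.

We only observe the walk until it passes a fixed multiple of $t_j$. We may therefore truncate its steps at $Kt_j$, where $K$ exceeds all levels under discussion. We have
$$n_jE\big(1-e^{-\lambda\min(\xi/t_j,K)}\big)=\lambda\int_0^Ke^{-\lambda u}dM_j(u)\to\lambda d+\lambda\int_0^Ke^{-\lambda u}h(u)\,du.$$
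By Skorokhod's theorem [13, Theorem 16.14], the truncated walk satisfies $S_{\lfloor sn_j\rfloor}/t_j\Rightarrow\sigma_s$ in the $J_1$ topology. Here $\sigma$ is a subordinator with drift $d$ and Lévy tail $h$ on $(0,K)$. We use three facts.

**(T1)** At continuity points $y$ of $h$, $P(\sigma_s\ge y)/s\to h(y)$ as $s\downarrow0$. This is the standard small-time asymptotic formula for Lévy processes.

**(T2)** Suppose the tangent is not compound Poisson. Then $\sigma$ is strictly increasing, and for $0<y<y'$ there are $s_1<s_2$ with $P(y<\sigma_{s_1}\le\sigma_{s_2}<y')>0$.

To see this, delete the jumps larger than $(y'-y)/2$. The remaining process is unbounded and cannot skip $(y,y')$. Independently of it, the deleted jumps are absent from any given bounded time interval with positive probability.

**(T3)** For $0<\varepsilon\le\min(1,y)$ and an integer $\ell\ge1$,
$$P(S_k\le\varepsilon t_j\text{ and }\xi_{k+1}>yt_j\text{ for some }k<\ell)\ge\ell f(yt_j)\Big(1-\frac{\ell}{\varepsilon n_j}\Big).$$
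Indeed, the events for different $k$ are disjoint, and $P(S_\ell>\varepsilon t_j)\le\ell m(\varepsilon t_j)/(\varepsilon t_j)$.

**Lemma 3.** *Under (H), if some tangent is compound Poisson, then $Z$ is exponential.*

*Proof.* Let $x=ut_j$, and let $E_j$ be the event that no $S_k$ lies in $(x/2,x]$. By considering the first jump of $\sigma$,
$$\limsup_j P(E_j^c)\le\varepsilon(u):=1-h(u)/h(0+).$$
On $E_j$, all nonnegative positions of the chain started at $x$ lie in $[x/2,x]$. Also on $E_j$, $\Lambda(y)\ge\Lambda(x)$ for all $y\in[x/2,x]$, since $\nu(y)=\nu(x)$ and $g$ is nonincreasing. The strong Markov property at $\tau_s$ and (2) therefore give, at continuity points,
$$P(Z>s+s')\ge(P(Z>s)-\varepsilon(u))_+\,(P(Z>s')-\varepsilon(u))_+.$$
Let $u\downarrow0$. Together with Lemma 2(1), this shows that $Z$ is memoryless. ∎

### 4.2 The functional equation

Put $e_c(u)=(e^{cu}-1)/c$, with $e_0(u)=u$.

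**Proposition 4.** *Assume (H). Let $(d,h)$ be a tangent along $t_j$ which is not compound Poisson and has $h\not\equiv0$. Let $I=(0,x_0)$, where $x_0=\sup\{u:h(u)>0\}\le\infty$.*

*Then $\lim_{s\downarrow0}P(Z\le s)/s$ exists in $(0,\infty)$. Rescale $a$ and $Z$ so that it equals $1$. Along a subsequence there are $b_j\to\infty$ and a positive nonincreasing function $\gamma$ on $I$ such that*
$$\gamma_j(u):=n_jg(ut_j)/b_j\to\gamma(u)\quad\text{at continuity points},$$
$$A_j(u):=a(ut_j)/b_j\to A(u):=\gamma(u)/h(u)\quad\text{locally uniformly on }I.$$
*If $Z$ is exponential, then $A$ is constant. Otherwise $d=0$ and, on $I$,*
$$h=C_1e_{-c}^{-\alpha},\qquad A=C_2e_c^{\delta}.\tag{4}$$
*Here $c\in\mathbb R$, $C_1,C_2>0$, and the numbers $0<\delta\le\alpha<1$ depend only on the law of $Z$.*

*Proof.*

**Step 1: compactness of $g$.** Let $z<u<u'$ lie in $I$, and start the chain at $u't_j$. Apply (T3) with $y=u'$, $\varepsilon=\min(1,u'-u)$ and $\ell=\lfloor\varepsilon n_j/2\rfloor$. It shows that $\Lambda(u't_j)\le n_jg(ut_j)$ with probability bounded away from zero. Since $Z>0$,
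$$a(u't_j)=O(n_jg(ut_j)).$$
By (T2), with probability bounded away from zero, the chain spends at least a fixed positive multiple of $n_j$ steps in $[0,zt_j]$. Tightness in (H) then gives
$$n_jg(zt_j)=O(a(u't_j)).$$
So $g(zt_j)/g(ut_j)$ is bounded. Fix $u_0\in I$ and put $b_j=n_jg(u_0t_j)$. Then $b_j\to\infty$. Helly's theorem gives a subsequence along which $\gamma_j$ has a finite, positive, right-continuous limit $\gamma$. Let $\mathcal C$ be the set of common continuity points of $\gamma$ and $h$ in $I$.

**Step 2: a small-time estimate.** Write $\pi_j(s)\approx\lambda s$ if $\lim_{s\downarrow0}\limsup_j|\pi_j(s)/s-\lambda|=0$. Call $(u,z)$ *admissible* if $0\le z<u$ and $u,u-z\in\mathcal C$. For such a pair, start the chain at $u_jt_j$, where $u_j\to u$, and put
$$T_j(z)=b_j^{-1}\sum_kg(X_k)1_{\{X_k\ge zt_j\}}.$$
We claim that
$$P(T_j(z)\le s)\approx s\,h(u-z)/\gamma(u).\tag{5}$$

Each term of $T_j(z)$ is at least $\gamma_j(u_j)/n_j$. Hence $\limsup_jP(T_j(z)\le s)\le P(\sigma_{s/\gamma(u)}\ge u-z)$, and (T1) gives the upper bound.

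For the lower bound, take a small $\varepsilon$ with $u-\varepsilon\in\mathcal C$. The event in (T3), with $y=u_j-z$ and $\ell=\lfloor sn_j/\gamma_j(u_j-\varepsilon)\rfloor$, implies $T_j(z)\le s$. The lower limit of its probability is at least $s(1-O(s))h(u-z)/\gamma(u-\varepsilon)$. Letting $s\downarrow0$ and then $\varepsilon\downarrow0$ proves (5).

**Step 3: convergence of $A_j$.** Take $z=0$ in (5), so that $T_j(0)=\Lambda(u_jt_j)/b_j$. Any subsequential limit $A^*\in[0,\infty]$ of $A_j(u_j)$ must then be finite and positive, and must satisfy
$$P(A^*Z\le s)\sim s\,h(u)/\gamma(u)\qquad(s\downarrow0).$$
Thus $P(Z\le s)/s$ has a finite positive limit. After the stated rescaling, $A_j(u_j)\to A(u)$ whenever $u_j\to u\in\mathcal C$.

Now let $u_j\to u$ for an arbitrary $u\in I$. Split $\Lambda(u_jt_j)$ at step $\lfloor sn_j\rfloor$. Outside an event whose limiting probability tends to $0$ with $s$, the chain is still above $ut_j/2$ at this step, and the first part is $O(s)b_j$.

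Since $\sigma$ is strictly increasing, it spends zero time in a countable set. So for almost every $s$, the variable $u-\sigma_s$ a.s. avoids $I\setminus\mathcal C$. For such $s$, off the exceptional event, the second part divided by $b_j$ converges in law to $A(u-\sigma_s)Z$, with independent factors.

Letting $s\downarrow0$ gives $\Lambda(u_jt_j)/b_j\Rightarrow A(u-)Z$, and therefore $A_j(u_j)\to A(u-)$. As this holds for every sequence $u_j\to u\in I$, the convergence is locally uniform and the limit is continuous. Since $A$ is right-continuous, the limit is $A$.

Finally, $A$ is nondecreasing. For $z<u$, (T2) shows that the rescaled chain from $u$ visits any given neighbourhood of $z$ with probability bounded away from zero. Lemma 2(2) then gives $A(z)\le A(u)$.

**Step 4: a function determined by $Z$.** Start at $ut_j$. Since $\{Y_s<zt_j\}=\{T_j(z)\le sA_j(u)\}$, (5) gives, for admissible pairs,
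$$P(Y_s<zt_j)\approx s\,h(u-z)/h(u).\tag{6}$$

Suppose $A$ is constant. Then (6), used with $0$ and with $z>0$, yields
$$P(R_s=0)\ge s+o(s),\qquad P(R_s\ne1)\le s\,h(u-z)/h(u)+o(s).$$
Letting $z\downarrow0$ shows that $\psi\equiv1$, so $Z$ is exponential.

**From now on, assume that $A$ is not constant.** Define
$$N(w)=\liminf_{s\downarrow0}P(R_s\le w)/s,\qquad 0<w<1.$$
This nondecreasing function depends only on the law of $Z$. For admissible $(u,z)$ with $z>0$,
$$N(w)\le\frac{h(u-z)}{h(u)}\ \text{ if }w<\frac{A(z)}{A(u)},\qquad N(w)\ge\frac{h(u-z)}{h(u)}\ \text{ if }w>\frac{A(z)}{A(u)}.\tag{7}$$

For the first inequality, take $w<w'<A(z)/A(u)$. For large $j$, $a(Y_s)<w'a(ut_j)$ implies $Y_s<zt_j$. For the second, fix a small $\varepsilon$ with $u-\varepsilon\in\mathcal C$. For large $j$, each of the events $\{Y_s<0\}$ and $\{\varepsilon t_j\le Y_s<zt_j\}$ implies $a(Y_s)\le wa(ut_j)$. In both cases apply Lemma 2(3) and (6); in the second, finally let $\varepsilon\downarrow0$.

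**Step 5: regularity.** The passage from monotonicity to convexity below is a known device for functional equations; compare [1].

Since $A$ is continuous and nonconstant, uncountably many of its values have a leftmost preimage. Choose such a preimage $u_*\in\mathcal C$. Then $A(z)<A(u_*)$ for all $z<u_*$.

First, $A(0+)=0$. Otherwise, for any $w<1$, the first inequality in (7) applies for small $u$, and letting $z\downarrow0$ gives $N(w)\le1$. The second inequality at $u_*$ then makes $h$ constant on $(0,u_*]$. This is impossible, because $\gamma=Ah$ is nonincreasing.

It follows that $h(0+)=\infty$, since $h=\gamma/A$. Letting $z\uparrow u_*$ in (7) gives $N(1-)=\infty$. In particular, **$Z$ is not exponential**, since that would give $N\equiv1$. The first inequality in (7) now excludes intervals on which $A$ is constant. So $A$ is strictly increasing, and $h=\gamma/A$ is strictly decreasing.

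Put $\chi=\log h$ and $\varphi=\log A$. For $z<u<u'$ we have $A(z)/A(u')<A(z)/A(u)$, so (7) gives
$$\chi(u'-z)-\chi(u')\le\chi(u-z)-\chi(u).$$
This holds for admissible pairs, and hence for all pairs by right-continuity. Taking $u'=u+z$ shows that the monotone function $\chi$ is midpoint convex. It is therefore convex and continuous, and $\mathcal C=I$.

For fixed $u$, the map $z\mapsto A(z)/A(u)$ is a homeomorphism of $(0,u)$ onto $(0,1)$. So (7) becomes
$$\frac{h(u-z)}{h(u)}=N\Big(\frac{A(z)}{A(u)}\Big),\qquad0<z<u<x_0,\tag{8}$$
and $N$ is continuous and strictly increasing. For fixed $y$, the ratio $h(y)/h(y+z)$ increases with $z$. By (8), so does $A(z)/A(y+z)$. Hence $\varphi$ is concave.

**Step 6: solution of (8).** Using right derivatives, set $p=-1/\chi'$ and $q=1/\varphi'$. These functions are finite, positive, nondecreasing and right-continuous. Write (8) as
$$\chi(u-z)-\chi(u)=\Phi(\varphi(u)-\varphi(z)),\qquad \Phi(x)=\log N(e^{-x}).$$
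Suppose $u,z,u-z$ avoid the countable set where $\chi$ or $\varphi$ is not differentiable. Varying $z$ shows that $\Phi$ is differentiable at $\varphi(u)-\varphi(z)$, with derivative $\chi'(u-z)/\varphi'(z)$. Varying $u$ then gives
$$\chi'(u-z)-\chi'(u)=\chi'(u-z)\varphi'(u)/\varphi'(z).$$
Equivalently,
$$p(u)-p(u-z)=q(z)\,p(u)/q(u).\tag{9}$$
Approximating $z$ and $u-z$ from the right extends (9) to all $0<z<u<x_0$.

Choose a point $u$ where $p$ is differentiable. Then (9) shows that $q(z)/z\to q_0\in[0,\infty)$ as $z\downarrow0$. By (9) again, $p$ is locally Lipschitz, $q$ is continuous, and $p$ has the continuous left derivative $q_0p/q$. So $p$ is $C^1$, and by (9) so is $q$. Also $q_0>0$, because (9) shows that $p$ is strictly increasing.

Differentiating (9) in $z$ gives
$$p'(y)/p'(y+z)=q'(z)/q_0.$$
The right side does not depend on $y$, so the continuous function $\log p'$ is affine. Write $p'(y)=e^{cy}/\alpha$ and $q_0=1/\delta$. Then $q'(z)=e^{-cz}/\delta$.

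We have $q(0+)=0$. Also $p(0+)=0$, because $\chi(0+)=\infty$. Thus $p=e_c/\alpha$ and $q=e_{-c}/\delta$. Since $(\log e_c)'=1/e_{-c}$, integration gives (4).

Integrability of $h$ at $0$ gives $\alpha<1$, and monotonicity of $Ah$ near $0$ gives $\delta\le\alpha$. The identity $e_{-c}(u-z)/e_{-c}(u)=1-e_c(z)/e_c(u)$ turns (8) into
$$N(w)=(1-w^{1/\delta})^{-\alpha}.$$
So the law of $Z$ determines $\alpha$ and $\delta$.

**Step 7: the drift vanishes.** Start at $ut_j$. By (6), the event $\{Y_s\ge ut_j/2\}$ has probability $1-O(s)$ in the limit. On this event $(\tau_s+1)g(ut_j/2)>sa(ut_j)$, so
$$\tau_s/n_j\ge sA(u)/\gamma(u/2)-o(1).$$
Since $\sigma_v\ge dv$, it follows that, with probability $1-O(s)$,
$$R_s\le A\big(u-d\,sA(u)/\gamma(u/2)\big)\big/A(u).$$
By (3), $\psi(1)\ge d\,A'(u)/\gamma(u/2)$. By (4), $A'(u)/\gamma(u/2)$ is of order $u^{\alpha-1}$, which is unbounded as $u\downarrow0$. Hence $d=0$. ∎

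### 4.3 From tangents to regular variation

The solutions with $c\neq0$ do satisfy (8). Excluding them requires comparing different tangents.

**Proposition 5.** *Assume (H), that $Z$ is not exponential, and that $m\notin RV_0$. Then $f\in RV_{-\alpha}$ and $g\in RV_{-\beta}$, where $0\le\beta<\alpha<1$ depend only on the law of $Z$.*

*Proof.* Since $\log(m(ut)/m(t))=\int_t^{ut}\kappa(s)\,ds/s$, we have $\limsup\kappa>0$. Along a tangent sequence,
$$\kappa(ut_j)\to uh(u)/M(u)\quad\text{at continuity points of }h.$$
If $\kappa(t_j)$ is bounded away from zero, then $h>0$ on $(0,1)$. By Lemma 3, no tangent is compound Poisson. Proposition 4 therefore provides $\alpha$ and $\delta$, and every tangent with $h\not\equiv0$ satisfies
$$uh(u)/M(u)\to1-\alpha\qquad(u\downarrow0).\tag{10}$$

We claim that $\kappa_*:=\liminf\kappa>0$. Otherwise take $s_j\to\infty$ with $\kappa(s_j)\to0$. Fix $0<\kappa_0<\min(1-\alpha,\limsup\kappa)$ and let
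$$t_j=\inf\{t\ge s_j:\kappa(t)\ge\kappa_0\}.$$
By right-continuity, $\kappa(t_j)\ge\kappa_0$. Since $\kappa(t)/t$ is nonincreasing, $s_j/t_j\le\kappa(s_j)/\kappa_0\to0$. So a tangent along $t_j$ has $h\not\equiv0$ and $uh(u)/M(u)\le\kappa_0$ for $u<1$. This contradicts (10).

Every tangent therefore satisfies $h(u)\ge\kappa_*M(u)/u$ for all $u>0$. This forces $x_0=\infty$. It also excludes $c<0$, for which $h$ decays exponentially. If $c>0$, then $\gamma=Ah$ tends to infinity, contrary to monotonicity. Hence $c=0$.

Thus every sequence tending to infinity has a subsequence along which $f(ut_j)/f(t_j)\to u^{-\alpha}$ and $g(ut_j)/g(t_j)\to u^{\delta-\alpha}$ for all $u>0$. The proposition follows with $\beta=\alpha-\delta$. ∎

## 5. The case of slowly varying $m$

Throughout this section $m\in RV_0$. This includes the case $E\xi<\infty$.

Every tangent is now the pure drift $\sigma_s=s$, so $\nu(y)m(y)/y\to1$ in probability. Karamata's Tauberian theorem gives $E\nu(y)=U([0,y])\sim y/m(y)$. Therefore
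$$\nu(y)m(y)/y\to1\quad\text{in }L^1.\tag{11}$$

We use Uchiyama's extension of Erickson's renewal theorem [5]; see [14, Corollary 2 and the sentence following it]. *If $m\in RV_0$ and $E\xi=\infty$, then $m(x)U([x,x+\ell))\to\ell$. Here $\ell>0$ is arbitrary if $\xi$ is nonarithmetic, and is a multiple of the span otherwise.*

We deduce that
$$P(B_t\le y)-m(y)/m(t)\to0\qquad\text{as }y\to\infty,\text{ uniformly in }t\ge y.\tag{12}$$
Indeed, $P(B_t\le y)=\int_{[t-y,t]}f(t-x)U(dx)$. If $E\xi=\infty$ and $y\le t/2$, cut the range into intervals of length $\ell$. Monotonicity of $f$ gives the value $(1+o(1))(m(y)+O(1))/m(t)$. The case $y>t/2$ follows by monotonicity in $y$. If $E\xi<\infty$, use instead $P(B_t>y)\le U([0,1])\sum_{i\ge0}f(y+i)\to0$.

Put $H(t)=\int_1^tg(x)/m(x)\,dx$. The next lemma uses no property of $g$ beyond monotonicity.

**Lemma 6.** *Let $x=x(t)\to\infty$ with $x=o(t)$, and let $\varepsilon>0$. Then*
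$$P\Big(\sum_kg(X_k)1_{\{X_k>x\}}>(1+\varepsilon)(H(t)-H(x/2))\Big)\to0,$$
$$P\big(B_t\le x,\ \Lambda(t)<(1-\varepsilon)(H(t)-H(2x))\big)\to0.$$

*Proof.* Fix $\theta\in(2^{-1/2},1)$. Let $N^*(y)$ be the number of visits of the chain to $(\theta y,y]$, and put $n^*(y)=(1-\theta)y/m(y)$. We claim that, as $y\to\infty$, uniformly in $t\ge y$,
$$E(N^*(y)-n^*(y))_+=o(n^*(y)),\qquad E\big[(n^*(y)-N^*(y))_+;B_t\le y\big]=o(n^*(y)).\tag{13}$$
The first relation follows from (11), because $N^*(y)$ is stochastically at most $\nu((1-\theta)y)$.

For the second, fix a small $\zeta>0$. The probability that the chain visits $[0,y]$ but not $[(1-\zeta)y,y]$ is
$$P(B_t\le y)-P(B_{t-(1-\zeta)y}\le\zeta y).$$
This tends to zero by (12) and slow variation. Given a visit to $[(1-\zeta)y,y]$, the variable $N^*(y)$ is stochastically at least $\nu((1-\theta-2\zeta)y)$. Apply (11) and let $\zeta\downarrow0$. This proves (13).

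Let $y_i=\theta^it$. Monotonicity of $g$ and $m$ gives
$$g(y_{i+1})n^*(y_i)\le\theta^{-1}(H(y_{i+1})-H(y_{i+2})),\qquad g(y_i)n^*(y_i)\ge\theta(H(y_{i-1})-H(y_i)).$$
The sum in the first assertion is at most $\sum_{i\ge0:\,y_i>x}g(y_{i+1})N^*(y_i)$. With $n^*$ in place of $N^*$, this is at most $\theta^{-1}(H(t)-H(x/2))$.

Similarly, $\Lambda(t)\ge\sum_{i\ge1:\,y_i\ge x}g(y_i)N^*(y_i)$. With $n^*$ in place of $N^*$, this is at least $\theta(H(t)-H(2x))$.

By (13) and Markov's inequality, each replacement has relative error $o_P(1)$ in the required direction, the second on the event $\{B_t\le x\}$. Choose $\theta$ close to $1$. ∎

**Proposition 7.** *Let $m\in RV_0$.*

1. *If $E\xi<\infty=E\eta$, then $\Lambda(t)/r(t)\to1$ in probability.*
2. *If $E\xi=\infty$ and $J\in RV_\rho$ with $1\le\rho\le\infty$, then $\Lambda(t)/r(t)\Rightarrow Q_\rho(V)$.*
3. *If $E\xi=\infty$ and (H) holds, then $J\in RV_\rho$ for some $\rho\in[1,\infty]$, and $r\sim Ca$ for some $C\in(0,\infty)$.*

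*Proof.* (1) Here $H(t)\sim r(t)\to\infty$. Choose $x(t)\to\infty$ so slowly that $x=o(t)$ and $H(2x)+U([0,x])=o(H(t))$. Visits to $[0,x]$ contribute at most $U([0,x])$ to $E\Lambda(t)$, and $P(B_t\le x)\to1$. Now apply Lemma 6.

For (2) and (3), put $v=m(t)$. For $w\in(0,1)$ let $x_w=m^{-1}(wv)$ and
$$D_v(w)=H(t)-H(x_w)=\int_{wv}^v\frac{dJ(y)}y.$$
Then $x_w\to\infty$ and $x_w=o(t)$. By (12), both $P(B_t\le2x_w)$ and $P(B_t\le x_w/2)$ tend to $w$. Lemma 6, with $x=2x_w$ and with $x=x_w/2$, gives
$$\limsup_t P(\Lambda(t)>(1+\varepsilon)D_v(w))\le w\le\liminf_t P(\Lambda(t)\ge(1-\varepsilon)D_v(w)).$$
This has the following consequence, for any positive function $a$.

$(*)$ *Suppose that, along a sequence, the nonincreasing functions $D_v/a(t)$ converge to $Q:(0,1)\to[0,\infty]$ at its continuity points. Then $\Lambda(t)/a(t)\Rightarrow Q(V)$ along that sequence.*

(2) Since $r(t)=J(v)/v$,
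$$\frac{D_v(w)}{r(t)}=\int_w^1\frac1s\,d_s\Big(\frac{J(sv)}{J(v)}\Big)\to Q_\rho(w).$$
Apply $(*)$.

(3) Write $Z\overset d=Q(V)$ with $Q$ nonincreasing. By Lemma 2, $0<Q<\infty$ on $(0,1)$. Put $\hat a=a\circ m^{-1}$. Helly's theorem and $(*)$ show that $D_v(w)/\hat a(v)\to Q(w)$ at continuity points.

Fix a continuity point $w$, and choose $w'$ so that $w'$ and $ww'$ are also continuity points. The identity $D_v(ww')=D_v(w)+D_{wv}(w')$ gives
$$\hat a(wv)/\hat a(v)\to\lambda(w):=(Q(ww')-Q(w))/Q(w').$$
Since $\hat a\to\infty$, we must have $\lambda(w)\le1$. By Fubini's theorem and bounded convergence,
$$\Delta(v):=J(v)-J(wv)=v\Big(wD_v(w)+\int_w^1D_v(s)\,ds\Big)\sim v\hat a(v)\Big(wQ(w)+\int_w^1Q\Big).$$
So $\Delta(v)\to\infty$ and $\Delta(wv)/\Delta(v)\to w\lambda(w)<1$.

In the sum $J(v)=\sum_{i\ge0}\Delta(w^iv)$, the terms with $w^iv$ above a large constant are dominated by a geometric sequence times $\Delta(v)$. The other terms have bounded sum. Hence
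$$J(v)\sim\frac{\Delta(v)}{1-w\lambda(w)}\sim Cv\hat a(v)$$
for some $C\in(0,\infty)$. That is, $r\sim Ca$.

It follows that $J(wv)/J(v)\to w\lambda(w)\le w$ for a dense set of $w\in(0,1)$. For a monotone function, such a limit is necessarily a power $w^\rho$, with $\rho=\infty$ allowed [6, VIII.8, Lemma 1]. Here $\rho\ge1$. ∎

## 6. Proof of Theorem 1

Sufficiency follows from Theorem A, Proposition 7 and Lemma 1.

Conversely, suppose $L_n/a_n\Rightarrow Z$. By Lemma 1, (H) holds with $a(t)=a_{\lfloor e^t\rfloor}$, so $E\eta=\infty$. If $m\notin RV_0$, Proposition 5 gives the tail conditions in (A). Theorem A and convergence of types then identify $a_n$ and $Z$. If $m\in RV_0$, Proposition 7 gives (B) or (C). The value $\rho=1$ is excluded because $Q_1(V)$ is exponential.

Next consider the last assertion of the theorem. By (1), the function $\psi(k)$ associated with $Z_{\alpha,\beta}$ is of order $k^\alpha$. It is constant for exponential laws, and of order $k$ for bounded laws. So $Z_{\alpha,\beta}$ can arise only in case (A). By Proposition 5, its law determines both tail indices, and Theorem A shows that they are $\alpha$ and $\beta$.

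It remains to prove convergence of moments. In all three cases $\max_{k\le n}a_k=O(a_n)$. In (A) this follows from regular variation of $g/f$ with positive index, and in (C) from $r\sim\tilde m/E\xi$. In (B), use $J(2v)/(2v)\ge J(v)/v$ for large $v$, together with monotonicity of $J$.

The number of balls not yet placed after successive boxes is a nonincreasing Markov chain, and $L_n$ counts the steps at which it stays in a positive state. The strong Markov property gives, for positive integers $i$ and $x$,
$$P(L_n\ge ix)\le\Big(\max_{k\le n}P(L_k\ge x)\Big)^i.$$
With $x=\lceil Ka_n\rceil$ and $K$ large, tightness makes the right side at most $2^{-i}$ for all $n$. So every power of $L_n/a_n$ is uniformly integrable. ∎

## 7. Proof of Theorem 2

**Part (a).** We show that, for any norming function $a$, conditions (E1) and (E2) are equivalent to $\Lambda(t)/a(t)\Rightarrow\mathrm{Exp}(1)$. Lemma 1 then applies.

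*Necessity.* (E1) follows from Lemma 2(2). Next, $G_t(v)=E\Gamma_t$, where
$$\Gamma_t=\frac1{a(t)}\sum_{k<\nu(t)}g(X_k)1_{\{a(X_k)\le va(t)\}}=\int_0^{\Lambda(t)/a(t)}1_{\{a(Y_s)\le va(t)\}}\,ds.$$
For $v>1$, Lemma 2(2) gives $\Gamma_t\Rightarrow\mathrm{Exp}(1)$. For $v<1$, since $R_s$ is Bernoulli with mean $e^{-s}$,
$$P(Y_s\ge0,\ a(Y_s)\le va(t))=P(\Lambda(t)>sa(t))-P(a(Y_s)>va(t))\to0.$$
Bounded convergence and tightness then give $\Gamma_t\to0$ in probability.

Choose $K$ so that, for large $t$, $P(\Lambda(x)>Ka(t))\le1/2$ whenever $a(x)\le va(t)$. Apply the strong Markov property at the first entrance to this set of $x$, and repeat each time a further amount $K$ has been exceeded. This gives $P(\Gamma_t>i(K+1))\le2^{-i}$. So $\Gamma_t$ is uniformly integrable, and (E2) follows.

*Sufficiency.* We use the moment method of [4]. For large $b$, put
$$g_b(x)=b^{-1}g(x)1_{\{b/2<a(x)\le2b\}},\qquad \Theta_b(x)=\sum_{k<\nu(x)}g_b(x-S_k),\qquad \mu_{k,b}(x)=E\Theta_b(x)^k.$$
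By (E1), and (E2) with $v=1/2$, we have $\Lambda(t)/a(t)-\Theta_{a(t)}(t)\to0$ in probability.

If $b/2<a(x)\le2b$, then $\mu_{1,b}(x)\le2G_x(4)\le3$ for large $b$. The strong Markov property extends this bound to all $x$. Telescoping the $k$th powers of the tail sums of $\Theta_b$ gives
$$\mu_{k,b}(x)=\sum_{l=1}^k(-1)^{l-1}\binom kl\int_{[0,x]}(g_b^{\,l}\,\mu_{k-l,b})(x-y)\,U(dy).$$
By induction, each $\mu_{k,b}$ is bounded uniformly in $x$ and large $b$, and the terms with $l\ge2$ are $O(1/b)$.

Let $b\to\infty$ with $a(x)/b\to1$. By (E2), the measure $g_b(x-y)U(dy)$ has total mass tending to $1$. For each $\varepsilon>0$, its mass on $\{y:|a(x-y)/b-1|>\varepsilon\}$ tends to $0$. Induction on $k$ now gives $\mu_{k,b}(x)\to k!$ along every such sequence. Thus $\Theta_{a(t)}(t)\Rightarrow\mathrm{Exp}(1)$.

**Part (b)** follows from Proposition 7 and Lemma 1.

**Part (c).** *Necessity.* If $f\in RV_{-\alpha}$ with $0<\alpha<1$, every tangent has $d=0$ and $h(u)=(1-\alpha)u^{-\alpha}$. By Proposition 4, $A=\gamma/h$ is constant. So every sequence tending to infinity has a subsequence along which
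$$g(ut_j)/f(ut_j)\sim a(t_j)\qquad\text{for all }u>0.$$
Hence $g/f\in RV_0$ and $a\sim g/f$.

*Sufficiency.* We first show that $t/B_t$ is tight as $t\to\infty$. If $f\in RV_0$, every tangent has $d=0$ and $h\equiv1$, so $B_t/t\to1$ in probability.

Otherwise $0<\liminf\kappa\le\limsup\kappa<1$, which includes $f\in RV_{-\alpha}$ with $0<\alpha<1$. For every tangent, $uh(u)/M(u)$ then stays bounded away from $0$ and $1$ as $u\downarrow0$. This forces $d=0$ and $h(0+)=\infty$. A driftless subordinator with infinite Lévy measure a.s. jumps strictly across any fixed positive level (Kesten's theorem; see [2, Chapter III, Proposition 2 and Theorem 4]). So along each tangent sequence, $B_{t_j}/t_j$ converges in law to a strictly positive variable. This proves tightness.

Now take $a=g/f$, which is slowly varying and tends to infinity. All nonnegative positions of the chain lie in $[B_t,t]$. The uniform convergence theorem for slowly varying functions gives
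$$\max_{k<\nu(t)}|a(X_k)/a(t)-1|\to0\quad\text{in probability}.$$
This proves (E1). Since $P(B_t\in dx)=f(x)U(t-dx)$,
$$G_t(v)=E\Big[\frac{a(B_t)}{a(t)};\ \frac{a(B_t)}{a(t)}\le v\Big]\to1_{\{v>1\}}\qquad(v\ne1).$$
This is (E2). The equivalence proved in part (a) and Lemma 1 complete the proof. ∎
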